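\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}_0}
\newcommand{\B}{\mathcal{B}_0}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\noindent}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Extremal maps and the second best Sobolev constant\\ {\Large Low dimensions and $C^1$ convergence of metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\medskip
\n{\bf Abstract}

We study sharp potential type Riemannian $L^2$-Sobolev inequalities whose potentials are only continuous. Barbosa and Montenegro proved continuity, duality and compactness theorems for them in dimensions $n\ge5$, with metrics converging in $C^2$. We prove such theorems for all $n\ge3$ and under weaker convergence. For $n\ge4$, scalar curvature is the only obstruction to continuity of the second best constant along $C^1$ convergent metrics. For $n=3$, the constant is continuous in every $C^{1,\gamma}$ topology, $\gamma>0$. Both statements are optimal in the H\"older scale and improve the scalar theory as well. We also obtain H\"older compactness of extremal maps, and answer a borderline compactness question in the negative for $n\ge6$.

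\medskip\hrule\medskip
\n{\small{\bf Content}\\
1. Introduction, overview and main results\\
2. Central tools\\
3. Continuity of the second best constant\\
4. The duality in all dimensions\\
5. Compactness of extremal maps\\
6. Counter-examples\\
Appendix: Concentration and regularity lemmas\\
References}
\medskip\hrule

\section{Introduction, overview and main results}

The sharp Sobolev inequality on a closed Riemannian manifold carries two optimal constants. The first one is Euclidean. The second one reflects the geometry, and its study is closely tied to the Yamabe problem; see \cite{DH} for an account. Barbosa and Montenegro \cite{BM} extended the theory to $\R^k$-valued maps and to potentials that need not be differentiable. Their theorems require $n\ge5$ and $C^2$ convergence of the metrics. In this paper we

\begin{itemize}
\item[$(\alpha.1)$] prove continuity of the second best constant in every dimension $n\ge3$, and determine how much convergence of the metrics it needs;
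\item[$(\alpha.2)$] prove the dichotomy between existence of extremal maps and concentration in every dimension $n\ge3$;
\item[$(\alpha.3)$] prove H\"older compactness of extremal maps for continuous potentials, and show that compactness can fail in the borderline case on manifolds other than the sphere.
\end{itemize}

\n{\bf 1.1 Sharp Euclidean Sobolev inequalities}. Let $n\ge3$, $k\ge1$, and
\[
p=2^*=\frac{2n}{n-2},\qquad c_n=\frac{n-2}{4(n-1)}.
\]
Let $A_0(n)$ be the best constant in $\|u\|_p^2\le A\|\nabla u\|_2^2$ on $\mathcal D^{1,2}(\R^n)$. By Aubin \cite{Au1} and Talenti \cite{Ta}, the extremal functions are the multiples of the translates of
\[
w_\mu(x)=\mu^{\frac{n-2}2}(\mu^2+|x|^2)^{-\frac{n-2}2},\qquad \mu>0 .
\]
We write $w=w_1$. Let $\mathcal F_k$ be the set of continuous functions on $\R^k$ that are positive off the origin and positively homogeneous of degree $p$. For $F\in\mathcal F_k$ put
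\[
M_F=\max_{\s^{k-1}}F,\qquad X_F=\{t\in\s^{k-1}:F(t)=M_F\}.
\]
The best constant in $(\int F(U)dx)^{2/p}\le\mathcal A\int|\nabla U|^2dx$, for maps $U:\R^n\to\R^k$, is $\A(n,F)=M_F^{2/p}A_0(n)$ \cite[Proposition 2.1]{BM}.

\medskip
\n{\bf 1.2 Sharp Riemannian Sobolev inequalities}. Let $M$ be a closed manifold of dimension $n$. All metrics are smooth, and $S_g$ is the scalar curvature of $g$. Let $\mathcal G_k$ be the set of continuous functions $G(x,t)$ on $M\times\R^k$ that are positive for $t\ne0$ and positively homogeneous of degree $2$ in $t$. Convergence in $\mathcal F_k$ and $\mathcal G_k$ means uniform convergence on $\{|t|=1\}$. A subscript $k$ on a function space indicates $\R^k$-valued maps.

The {\bf second best constant} $\B(F,G,g)$ is the least number such that
\begin{equation}\label{B}
\Big(\int_MF(U)\,dv_g\Big)^{2/p}\le\A(n,F)\int_M|\nabla_gU|^2dv_g+\B(F,G,g)\int_MG(x,U)\,dv_g
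\end{equation}
for all $U\in H^{1,2}_k(M)$. It is finite by the theorem of Hebey and Vaugon \cite{HV1} (see \cite[Proposition 2.2]{BM}), and constant maps show that it is positive. Equivalently, $\B$ is the supremum over $U\neq 0$ of
\[
\mathcal Q(U)=\frac{(\int_MF(U)dv_g)^{2/p}-\A(n,F)\int_M|\nabla_gU|^2dv_g}{\int_MG(x,U)dv_g}.
\]
A map is {\bf normalized} if $\int_MF(U)dv_g=1$. A {\bf maximizing sequence} is a sequence of normalized maps with $\mathcal Q(U_\alpha)\to\B$. We denote by $\mathcal E(F,G,g)$ the set of normalized {\bf extremal maps}, that is, normalized maps giving equality in \eqref{B}. For $n\ge4$ one has $\B\ge\T$, where
\[
\T(F,G,g)=c_n\A(n,F)\max_{x\in M,\ t\in X_F}\frac{S_g(x)}{G(x,t)} .
\]
We are concerned with three questions.
\begin{itemize}
\item[(a)] Under which convergence of $(F,G,g)$ does $\B$ converge?
\item[(b)] When is $\mathcal E(F,G,g)$ nonempty?
\item[(c)] When, and in which topology, are families of extremal maps compact?
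\end{itemize}

\n{\it On the question (a)}: For the classical scalar inequality and $n\ge4$, continuity in the $C^2$-topology of metrics was proved in \cite{BM0}. For general potentials and $n\ge5$ it is \cite[Theorem 1.1]{BM}. When $n\geq4$, Example 5 of \cite{BM} shows that $C^{1,\gamma}$ convergence alone is not enough.

\n{\it On the question (b)}: Either an extremal exists or $\B=\T$. For $k=1$ and $n\ge4$ this is due to Djadli and Druet \cite{DjDr} and to Hebey and Vaugon \cite{HV2}. Hebey \cite{He} proved it for $n\ge4$, $F=\sum|t_i|^p$ and quadratic $G$. For general potentials and $n\ge5$ it is \cite[Theorem 1.2]{BM}. In the scalar case with $n=3$, Druet \cite{Dr} found that the mass of a Green function takes the place of scalar curvature; see also \cite{Co}.

\n{\it On the question (c)}: If $n\ge5$, the metrics converge in $C^2$ and $\B>\T$ at the limit, then extremal maps are compact in $L^p_k$. They are compact in $C^0_k$ if the potentials also converge in $C^1$ with respect to $t$ \cite[Theorem 1.3]{BM}. Nobili and Parise \cite{NP} used the scalar results for $n\ge4$ to prove local quantitative stability.

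The case $n=4$ with $k\ge2$, the case $n=3$, and compactness when $\B=\T$ are left open in \cite[Sections 1.4, 1.5]{BM}.

\medskip
\n{\bf 1.3 Main theorems}. We say that $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ {\bf admissibly} if $F_\alpha\to F$ in $\mathcal F_k$, $G_\alpha\to G$ in $\mathcal G_k$, and
\[
g_\alpha\to g\ \text{ in } C^1\ \text{ if } n\ge4,\qquad g_\alpha\to g\ \text{ in } C^{1,\gamma_0}\text{ for some }\gamma_0\in(0,1)\ \text{ if } n=3 .
\]

\begin{teor}[Continuity]\label{T1}
Let $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ admissibly, and write $\B^\alpha=\B(F_\alpha,G_\alpha,g_\alpha)$ and $\B=\B(F,G,g)$.
\begin{itemize}
\item[(a)] If $n=3$, then $\B^\alpha\to\B$.
\item[(b)] If $n\ge4$, then
\[
\B\le\liminf\B^\alpha\le\limsup\B^\alpha\le\max\big\{\B,\ \limsup\T(F,G,g_\alpha)\big\}.
\]
If $F_\alpha=F$ for all $\alpha$, the last inequality is an equality. In that case $\B^\alpha\to\B$ if and only if $\limsup\T(F,G,g_\alpha)\le\B$.
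\end{itemize}
\end{teor}

\begin{cor}\label{C1}
For all $n\ge3$ and $k\ge1$, $\B$ is continuous in $(F,G,g)$ when the metrics carry the $C^2$-topology. For $n\ge4$, $C^1$ convergence of the metrics suffices if $\limsup\max_M(S_{g_\alpha}-S_g)\le0$, or if $S_{g_\alpha}\le0$ for all $\alpha$.
\end{cor}

In dimension $3$ there is no Green function associated with a general $G$, so we define the mass variationally. Let $x_0\in M$, $t_0\in\s^{k-1}$ and $r=d_g(x_0,\cdot)$. Let $\mathcal P(x_0,t_0)$ be the set of maps $\Gamma\in H^{1,2}_{k,loc}(M\setminus\{x_0\})$ that equal $t_0/r$ near $x_0$. Put
\[
\mathcal R(\Gamma)=\lim_{s\to0}\Big(\int_{\{r>s\}}|\nabla_g\Gamma|^2dv_g-\frac{4\pi}s\Big),
\]
and define the {\bf mass} of $(F,G,g)$ by
\[
\mathfrak m(x_0,t_0)=-\frac1{4\pi}\inf_{\Gamma\in\mathcal P(x_0,t_0)}\Big\{\mathcal R(\Gamma)+\frac{\B(F,G,g)}{\A(3,F)}\int_MG(x,\Gamma)\,dv_g\Big\}.
\]
For $G=\beta(x)|t|^2$ this is the usual mass (Remark \ref{R1}). We shall see that $\mathfrak m\le0$ on $M\times X_F$.

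\begin{teor}[Duality]\label{T2}
Let $n\ge3$ and $k\ge1$. Every triple $(F,G,g)$ satisfies at least one of the following:
\begin{itemize}
\item[(I)] $\mathcal E(F,G,g)\ne\emptyset$;
\item[(II)] $n\ge4$ and $\B(F,G,g)=\T(F,G,g)$, or $n=3$ and $\mathfrak m$ vanishes at some point of $M\times X_F$.
\end{itemize}
Moreover, (II) fails if and only if every maximizing sequence has a subsequence converging in $H^{1,2}_k(M)$.
\end{teor}

\begin{teor}[Compactness]\label{T3}
Let $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ admissibly. If $n\ge4$, assume that $\limsup\T(F,G,g_\alpha)<\B(F,G,g)$. If $n=3$, assume that the mass of $(F,G,g)$ is negative on $M\times X_F$. Then $\mathcal E(F_\alpha,G_\alpha,g_\alpha)\neq\emptyset$ for large $\alpha$. Every sequence $U_\alpha\in\mathcal E(F_\alpha,G_\alpha,g_\alpha)$ has a subsequence converging to an element of $\mathcal E(F,G,g)$ in $H^{1,2}_k(M)$ and in $C^{0,\gamma}_k(M)$ for every $\gamma<1$.
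\end{teor}

If $n\ge4$ and $g_\alpha\to g$ in $C^2$, the hypothesis reads $\B>\T$. So Theorems \ref{T1}--\ref{T3} contain the three main theorems of \cite{BM}.

Section 1.5 of \cite{BM} asks whether the extremal maps stay compact, on a manifold not conformal to the round sphere, when $\B=\T$ along the whole sequence. For $n\geq6$ they need not.

\begin{teor}[Borderline non-compactness]\label{T4}
Let $n\ge6$, $k\ge1$ and $F(t)=|t|^p$. Let $(M,g)$ be closed and locally conformally flat with $S_g>0$, for instance a round real projective space. There are $g_\alpha\to g$ in $C^\infty$, $G_\alpha\to G$ in $\mathcal G_k$ and $U_\alpha\in\mathcal E(F,G_\alpha,g_\alpha)$ such that $\B(F,G_\alpha,g_\alpha)=\T(F,G_\alpha,g_\alpha)$ for every $\alpha$, and no subsequence of $(U_\alpha)$ converges in $L^p_k(M)$.
\end{teor}

\n{\bf 1.4 Organization of the paper}. Section 2 contains the main work. The proofs in \cite{BM} smooth the potentials and derive pointwise estimates from an Euler--Lagrange system. We use instead an energy expansion, which applies to any concentrating sequence that violates or saturates \eqref{B}. Such a sequence is a bubble plus a remainder, and a spectral gap bounds the $H^{1,2}$ norm of the remainder by the $L^2$ norm of the bubble. Second derivatives of the metric then enter only through the scalar curvature, and for $n=3$ they do not enter at all.

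The decomposition and the gap are those of Rey \cite{Re} and Bianchi and Egnell \cite{BE}. Esposito \cite{Es} and Frank, K\"onig and Kova\v r\'ik \cite{FKK} used them in a similar way for the Brezis--Nirenberg problem in dimension $3$. Expansions of the Yamabe energy in the metric perturbation are familiar from Brendle \cite{Br}. A variational description of the scalar mass is due to Hermann and Humbert \cite{HH}.

Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}. Section 6 contains two counter-examples and the proof of Theorem \ref{T4}. The appendix states the concentration results we quote and proves the H\"older estimate.

\medskip
\n{\bf 1.5 Further remarks and open problems}. Theorem \ref{T1}(a) fails under $C^1$ convergence (Example 1). Theorem \ref{T1}(b) fails under convergence in $C^{0,\gamma}$ for all $\gamma<1$, even if the scalar curvatures converge uniformly (Example 2). When $F_\alpha$ varies, we prove only that the condition in Theorem \ref{T1}(b) is sufficient for convergence. We do not settle the borderline compactness question for $n=4,5$, nor for a fixed metric.

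\section{Central tools}

\n{\bf 2.1 Normalization and Euclidean facts}. Replacing $F$ by $F/M_F$ leaves $\B/\A$, $\T/\A$ and $\mathfrak m$ unchanged, and multiplies normalized maps by $M_F^{1/p}$. Since $M_{F_\alpha}\to M_F$, we assume from now on that $M_F=M_{F_\alpha}=1$. In particular $F(t),F_\alpha(t)\le|t|^p$. Put
\[
\sigma=A_0(n)^{-1},\qquad\Lambda=\sigma\B(F,G,g),\qquad\theta(g')=\sigma\T(F,G,g'),
\]
\[
E_\lambda(U)=\int_M\big(|\nabla_gU|^2+\lambda G(x,U)\big)dv_g,\qquad D(U)=\int_M|\nabla_gU|^2dv_g-\sigma\|U\|_p^2 .
\]
Then \eqref{B} reads $\sigma(\int_M F(U)dv_g)^{2/p}\le E_\Lambda(U)$. The symbols $\Lambda_\alpha$, $E_{\alpha,\lambda}$, $D_\alpha$, $dv_\alpha$ refer to $(F_\alpha,G_\alpha,g_\alpha)$, and in integrals against $dv_\alpha$ gradients are taken for $g_\alpha$. We write $\|\cdot\|$ for the $H^{1,2}$ norm, $\xi$ for the Euclidean metric and $B_s$ for Euclidean balls centered at $0$. Constants $C,c>0$ do not depend on $\alpha$.

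We have $-\Delta w_\mu=\kappa w_\mu^{p-1}$, where $\kappa=n(n-2)=\sigma\|w\|_p^{2-p}$. The problem $-\Delta\phi=\omega\kappa w^{p-2}\phi$ in $\mathcal D^{1,2}(\R^n)$ has discrete spectrum $\omega_1=1<\omega_2=p-1<\omega_3<\cdots$. The first eigenspace is spanned by $w$. The second is spanned by $Z_0=\partial_\mu w_\mu|_{\mu=1}$ and $Z_j=\partial_jw$, $1\le j\le n$ \cite{Re,BE}.

For $t\in\s^{k-1}$ let $\mathcal Z(t)$ be the span of the maps $e_iw$ and $tZ_j$, where $(e_i)$ is the standard basis of $\R^k$. These maps are bounded by $Cw$. Since they are eigenfunctions, orthogonality to $\mathcal Z(t)$ has the same meaning in $\mathcal D^{1,2}_k$ and in $L^2_k(w^{p-2}dx)$. Treating separately the components of $Y$ parallel and orthogonal to $t$, we get
\begin{equation}\label{gap}
\kappa\int_{\R^n}w^{p-2}\big(|Y|^2+(p-2)(t\cdot Y)^2\big)dx\le(1-\vartheta)\int_{\R^n}|\nabla Y|^2dx\qquad\text{for }Y\perp\mathcal Z(t),
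\end{equation}
with $1-\vartheta=\max\{1/\omega_2,\omega_2/\omega_3\}<1$.

Put $T_{ij}(u)=\partial_iu\,\partial_ju-\frac12|\nabla u|^2\delta_{ij}+\frac\kappa pu^p\delta_{ij}$. Then
\begin{equation}\label{stress}
T_{ij}(w_\mu)=c_n\big(\partial_{ij}(w_\mu^2)-\delta_{ij}\Delta(w_\mu^2)\big).
\end{equation}
Indeed, by scaling we may take $\mu=1$, and then both sides equal
\[
(n-2)^2(1+|x|^2)^{-n}\big(x_ix_j+\tfrac12(1-|x|^2)\delta_{ij}\big).
\]

\n{\bf 2.2 The energy of a bubble}. Let $g_\alpha\to g$ as in the definition of admissible convergence. Fix $x_0\in M$. Let $\Phi$ be a normal chart of $g$ at $x_0$, defined on $B_{5\delta}$. Let $\chi\in C_0^\infty(B_{2\delta})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_\delta$.

We call charts $\Phi_\alpha:\overline B_{3\delta}\to M$ and scales $\mu=\mu_\alpha\to0$ {\bf adapted} if $\Phi_\alpha\to\Phi$ in $C^\infty$, and $h=\Phi_\alpha^*g_\alpha-\xi$ vanishes together with its first derivatives at some point of $\overline B_\mu$. Given such data, let $b=b_\alpha$ be the function equal to $\chi w_\mu$ in the chart $\Phi_\alpha$ and to zero elsewhere. Put
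\[
\ell^2=\int_Mb^2dv_\alpha,\qquad I_\alpha=\int_Mb^pdv_\alpha,\qquad\kappa_\alpha=\sigma I_\alpha^{2/p-1},
\]
\[
L_\alpha(\phi)=\int_M\big(\langle\nabla b,\nabla\phi\rangle-\kappa_\alpha b^{p-1}\phi\big)dv_\alpha,\qquad\phi\in H^{1,2}(M).
\]
The quantity $\ell^2$ is comparable to $\mu$ if $n=3$, to $\mu^2\log(1/\mu)$ if $n=4$, and to $\mu^2$ if $n\ge5$. Hence for $n\ge4$
\begin{equation}\label{pi}
\mu=O(\ell),\qquad\mu^{n-2}=o(\ell^2),\qquad\pi_\alpha:=\ell^{-2}b^2dv_\alpha\wto\delta_{x_0}.
\end{equation}
For $n=3$, let $\psi$ be the function equal to $\chi(x)/|x|$ in the chart $\Phi$ and to zero elsewhere. Then $\mu^{-1/2}b\to\psi$ in $L^2(M)$.

\begin{propo}\label{P1}
For adapted data, $\kappa_\alpha\to\kappa$ and the dual norm satisfies $\|L_\alpha\|=O(\ell)$. Moreover:
\begin{itemize}
\item[(a)] If $n\ge4$, then $\|L_\alpha\|=o(\ell)$ and $D_\alpha(b)=-c_n\int_MS_{g_\alpha}b^2dv_\alpha+o(\ell^2)$.
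\item[(b)] If $n=3$, then $\mu^{-1}D_\alpha(b)\to\mathcal R(\psi)$, and $\mu^{-1/2}L_\alpha(\phi_\alpha)\to L(\phi)$ whenever $\phi_\alpha\wto\phi$ in $H^{1,2}(M)$. Here $L$ is the bounded linear functional on $H^{1,2}(M)$ such that $L(\phi)=\int_M\langle\nabla\psi,\nabla\phi\rangle dv_g$ when $\phi$ vanishes near $x_0$.
\end{itemize}
\end{propo}

\n{\bf Proof of Proposition \ref{P1}.} We work in the chart $\Phi_\alpha$, sum over repeated indices, and put $\rho=(\mu^2+|x|^2)^{1/2}$. The tensors $h$ converge in $C^1$ to $\Phi^*g-\xi$, whose derivatives are $O(|x|)$. So there are numbers $\epsilon_\alpha\to0$ such that, with $\eta=\epsilon_\alpha+\rho$,
\begin{equation}\label{pt}
|\partial h|\le C\eta,\qquad|h|\le C\eta\rho,\qquad|\nabla b|^2+b^p\le C\rho^{-2}w_\mu^2\qquad\text{on }B_{2\delta}.
\end{equation}
The second bound comes from integrating the first from the zero of $h$. The coefficients
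\[
a^{ij}=\sqrt{\det g_\alpha}\,g_\alpha^{ij}-\delta_{ij},\qquad m=\sqrt{\det g_\alpha}-1
\]
satisfy $a^{ij}=-h_{ij}+\frac12\tr h\,\delta_{ij}+O(|h|^2)$ and $m=\frac12\tr h+O(|h|^2)$.

Let $p'=2n/(n+2)$. By scaling, $\int\rho^lw_\mu^p\,dx$ and $\|\rho^lw_\mu^{p-1}\|_{p'}$ are $O(\mu^l)$ for $l=1,2$. Therefore
\begin{equation}\label{small}
\int|m|b^pdx=o(\mu),\qquad\|mb^{p-1}\|_{p'}=o(\mu).
\end{equation}
It follows that $I_\alpha-\|w\|_p^p=\int mb^pdx+O(\mu^n)=o(\mu)$, and so $\kappa_\alpha=\kappa+o(\mu)$. Expanding $I_\alpha^{2/p}$ to first order gives
\begin{equation}\label{Dexp}
D_\alpha(b)=\int_{\R^n}\big(|\nabla b|^2-|\nabla w_\mu|^2\big)dx+\int\Big(a^{ij}\partial_ib\,\partial_jb-\frac{2\kappa}pmb^p\Big)dx+o(\mu^2).
\end{equation}
By \eqref{small} and H\"older's inequality, uniformly in $\phi$,
\begin{equation}\label{Lexp}
L_\alpha(\phi)=\int(-\Delta b-\kappa b^{p-1})\phi\,dx+\int a^{ij}\partial_ib\,\partial_j\phi\,dx+o(\mu)\|\phi\| .
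\end{equation}
In both formulas the first integrand vanishes on $B_\delta$. The first integrals are $O(\mu^{n-2})$ and $O(\mu^{(n-2)/2})\|\phi\|$, respectively.

(a) By \eqref{pi}, $\int_{B_{2\delta}}\eta^2w_\mu^2dx=o(\ell^2)$. So \eqref{pt} gives
\begin{equation}\label{quad}
\int\Big(|h|^2\big(|\nabla b|^2+b^p\big)+|\partial h|^2b^2+|h||\partial h|\,b|\nabla b|\Big)dx=o(\ell^2).
\end{equation}
With \eqref{Lexp} this yields $\|L_\alpha\|=o(\ell)$. With \eqref{Dexp} it yields
\[
D_\alpha(b)=-\int h_{ij}T_{ij}(b)\,dx+o(\ell^2).
\]
Identity \eqref{stress} holds for $b$ on $B_\delta$, and both of its sides are $O(\mu^{n-2})$ elsewhere. Integrating by parts once,
\[
D_\alpha(b)=c_n\int(\partial_ih_{il}-\partial_l\tr h)\,\partial_l(b^2)\,dx+o(\ell^2).
\]
On the other hand, the expression of scalar curvature in Christoffel symbols gives $S_{g_\alpha}\sqrt{\det g_\alpha}=\partial_lV^l+O(|\partial h|^2)$, where
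\[
V^l=\sqrt{\det g_\alpha}\,\big(g_\alpha^{ij}\Gamma_{ij}^l-g_\alpha^{lj}\Gamma_{ij}^i\big)=\partial_ih_{il}-\partial_l\tr h+O(|h||\partial h|).
\]
No second derivative of $h$ occurs in these error terms. We multiply by $b^2$, integrate by parts and use \eqref{quad}. This proves (a).

(b) Now $h$ is bounded in $C^{1,\gamma_0}$, so $|a^{ij}|\le C\rho^{1+\gamma_0}$. Also $\mu^{-1/2}b=\chi/\rho$ has gradient $O(\rho^{-2})$. Let $a_0^{ij}$ be the coefficients associated with $\Phi^*g$. The functions $\mu^{-1}a^{ij}\partial_ib\,\partial_jb$ are dominated by $C|x|^{\gamma_0-3}$, which is integrable on $B_{2\delta}$. By \eqref{small} and \eqref{Dexp},
\[
\mu^{-1}D_\alpha(b)\to\int_{\R^3}\big(|\nabla\psi|^2-|x|^{-4}\big)dx+\int a_0^{ij}\partial_i\psi\,\partial_j\psi\,dx=\mathcal R(\psi),
\]
because $\int_{|x|>s}|x|^{-4}dx=4\pi/s$.

Similarly $\mu^{-1/2}a^{ij}\partial_ib$ is dominated by $C|x|^{\gamma_0-1}$, so it converges in $L^2$ to $a_0^{ij}\partial_i\psi$. Thus \eqref{Lexp} gives $\|L_\alpha\|=O(\mu^{1/2})$. Since $\phi_\alpha\circ\Phi_\alpha\wto\phi\circ\Phi$ in $H^{1,2}(B_{2\delta})$, it also gives the stated convergence, with
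\[
L(\phi)=-\int_{|x|>\delta}\phi\,\Delta\psi\,dx+\int a_0^{ij}\partial_i\psi\,\partial_j\phi\,dx .
\]
An integration by parts identifies $L(\phi)$ when $\phi$ vanishes near $x_0$. As a point has zero capacity, such functions are dense in $H^{1,2}(M)$, so they determine $L$. \bl

\n{\bf 2.3 Test maps and the mass}. For $n=3$, $x_0\in M$, $t_0\in\s^{k-1}$ and $\lambda>0$, define on $H^{1,2}_k(M)$
\[
J_\lambda(W)=\mathcal R(\psi)+2L(t_0\cdot W)+\int_M|\nabla_gW|^2dv_g+\lambda\int_MG(x,t_0\psi+W)\,dv_g .
\]
This functional is continuous, coercive and weakly lower semicontinuous. It is strictly increasing in $\lambda$, because $\psi\notin H^{1,2}(M)$ forces $t_0\psi+W\neq0$. The elements of $\mathcal P(x_0,t_0)$ are the maps $\Gamma=t_0\psi+W$ with $W$ vanishing near $x_0$. For these, $J_\lambda(W)=\mathcal R(\Gamma)+\lambda\int_MG(x,\Gamma)dv_g$. By density,
\begin{equation}\label{mass}
-4\pi\,\mathfrak m(x_0,t_0)=\min_{H^{1,2}_k(M)}J_\Lambda .
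\end{equation}

\begin{rem}\label{R1}
Let $G=\beta(x)|t|^2$ and $P=-\Delta_g+\Lambda\beta$. Computed away from $x_0$, the function $f=P\psi$ is $O(1/r)$. The minimizer in \eqref{mass} is $t_0v$, where $Pv=-f$, and $v$ is continuous. Then $P(\psi+v)=4\pi\delta_{x_0}$, and the minimum equals $\int_M f(\psi+v)dv_g=-4\pi v(x_0)$. So $\psi+v=1/r+\mathfrak m+o(1)$ near $x_0$.
\end{rem}

\begin{propo}\label{P2}
If $n\ge4$, then $\Lambda\ge\theta(g)$. If $n=3$, then $\mathfrak m\le0$ on $M\times X_F$. If (II) of Theorem \ref{T2} holds, some maximizing sequence tends to $0$ in $L^2_k(M)$.
\end{propo}

\n{\bf Proof of Proposition \ref{P2}.} Take $g_\alpha=g$, $\Phi_\alpha=\Phi$, $t_0\in X_F$ and let $\mu\to0$. For $n\ge4$, Proposition \ref{P1}(a) and \eqref{pi} give
\[
\sigma\mathcal Q(t_0b)\to c_nS_g(x_0)/G(x_0,t_0).
\]
Since $t_0b\to0$ in $L^2_k$ and $\int F(t_0b)dv_g\to\|w\|_p^p$, both claims follow.

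For $n=3$, take $\Gamma=t_0\psi+W\in\mathcal P(x_0,t_0)$ and $U=t_0b+\mu^{1/2}W$. Near $x_0$ we have $F(U)=b^6$, and outside any fixed neighborhood of $x_0$ both functions have integral $O(\mu^3)$. Hence
\[
\int_M|\nabla U|^2dv_g-\sigma\Big(\int_MF(U)dv_g\Big)^{1/3}=D(b)+\mu\Big(2L(t_0\cdot W)+\int_M|\nabla W|^2dv_g\Big)+o(\mu).
\]
The right side is $\mu\mathcal R(\Gamma)+o(\mu)$. Therefore $\sigma\mathcal Q(U)\to-\mathcal R(\Gamma)/\int_MG(x,\Gamma)dv_g$. This limit is at most $\Lambda$, so $\mathfrak m(x_0,t_0)\le0$.

If $\mathfrak m(x_0,t_0)=0$, approximate a minimizer of $J_\Lambda$ by maps $W$ vanishing near $x_0$. The corresponding limits tend to $\Lambda$. A diagonal choice of $\mu$, followed by normalization, gives the required sequence. \bl

\n{\bf 2.4 Sequences with a nonzero weak limit}. In the rest of this section $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ admissibly, and we consider maps $U_\alpha$ such that
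\begin{equation}\label{seq}
\int_MF_\alpha(U_\alpha)\,dv_\alpha=1,\qquad E_{\alpha,\lambda_\alpha}(U_\alpha)\le\sigma,\qquad\lambda_\alpha\to\lambda\in(0,\infty).
\end{equation}
Such a sequence is bounded in $H^{1,2}_k(M)$.

\begin{propo}\label{P3}
Assume \eqref{seq}, $\lambda\ge\Lambda$ and $U_\alpha\wto U\ne0$. Then $\lambda=\Lambda$, $U\in\mathcal E(F,G,g)$ and $U_\alpha\to U$ in $H^{1,2}_k(M)$.
\end{propo}

\n{\bf Proof of Proposition \ref{P3}.} The data converge uniformly and $(U_\alpha)$ is bounded. So $\int_MF(U_\alpha)dv_g\to1$ and $E_\lambda(U_\alpha)\le\sigma+o(1)$. Let $a=\int_MF(U)dv_g>0$. By (A3) in the appendix, $\int_MF(U_\alpha-U)dv_g\to1-a$, and so $a\le1$. Since $U_\alpha\to U$ in $L^2_k$, applying \eqref{B} to $U$ and to $U_\alpha-U$ gives
\[
\sigma\ge E_\lambda(U)+\limsup\int_M|\nabla(U_\alpha-U)|^2dv_g\ge\sigma a^{2/p}+(\lambda-\Lambda)\int_MG(x,U)dv_g+\sigma(1-a)^{2/p}.
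\]
As $2/p<1$, this forces $a=1$ and $\lambda=\Lambda$. Then $E_\Lambda(U)\ge\sigma$, so $E_\Lambda(U)=\sigma$ and the upper limit is zero. \bl

\n{\bf 2.5 Concentrating sequences}. The next result is the key to all four theorems.

\begin{propo}\label{P4}
Assume \eqref{seq} and $U_\alpha\wto0$. If $n\ge4$, assume also that $S_{g_\alpha}\le C$. Then there are $x_0\in M$ and $t_0\in X_F$ such that, along a subsequence, $|U_\alpha|^pdv_\alpha\wto\delta_{x_0}$ and the following holds.
\begin{itemize}
\item[(a)] If $n\ge4$, then $\lambda G(x_0,t_0)\le c_n\limsup S_{g_\alpha}(x_\alpha)$ for some points $x_\alpha\to x_0$. In particular $\lambda\le\limsup\theta(g_\alpha)$.
\item[(b)] If $n=3$, then $\min J_\lambda\le0$, where $J_\lambda$ is the functional associated with $(x_0,t_0)$.
\end{itemize}
\end{propo}

We pass to subsequences freely. Once $x_0$ and adapted data are chosen, let $\zeta$ be the function equal to $\chi$ in the chart $\Phi$ and to zero elsewhere. For $Y\in H^{1,2}_k(M)$ put
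\[
\Pi_\alpha Y(x)=\mu^{\frac{n-2}2}(\zeta Y)(\Phi_\alpha(\mu x)),
\]
extended by zero to $\R^n$. The operators $\Pi_\alpha:H^{1,2}_k(M)\to\mathcal D^{1,2}_k(\R^n)$ are uniformly bounded.

\begin{lema}\label{L1}
There is $x_0\in M$ with $|U_\alpha|^pdv_\alpha\wto\delta_{x_0}$. There are adapted data at $x_0$, numbers $d_\alpha>0$ and unit vectors $t_\alpha\to t_0\in X_F$ such that
\[
U_\alpha=d_\alpha(t_\alpha b+W_\alpha),\qquad\|W_\alpha\|\to0,
\]
and, for each of the maps $Z=e_iw$ and $Z=t_\alpha Z_j$,
\begin{equation}\label{orth}
\int_{\R^n}w^{p-2}Z\cdot\Pi_\alpha W_\alpha\,dx=O(\mu^n).
\end{equation}
\end{lema}

\n{\bf Proof of Lemma \ref{L1}.} We have $\int|U_\alpha|^pdv_\alpha\ge1$, $\int|\nabla U_\alpha|^2dv_\alpha\le\sigma$ and $|\nabla|U_\alpha||\le|\nabla U_\alpha|$. Apply (A1) to $|U_\alpha|$. The masses $\nu_j$ satisfy $\sum\nu_j\ge1\ge\sum\nu_j^{2/p}$, so there is exactly one, and it equals $1$. Thus $|U_\alpha|^pdv_\alpha\wto\delta_{x_0}$ and $|\nabla U_\alpha|^2dv_\alpha\wto\sigma\delta_{x_0}$. In particular $\|(1-\zeta)U_\alpha\|\to0$.

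The maps $V_\alpha=(\zeta U_\alpha)\circ\Phi$ on $\R^n$ then satisfy
\[
\int|\nabla V_\alpha|^2dx\to\sigma,\qquad\int|V_\alpha|^pdx\to1,\qquad\int F(V_\alpha)dx\to1 .
\]
By (A2) there are $y_\alpha$ and $r_\alpha$ such that $\tilde V_\alpha=r_\alpha^{(n-2)/2}V_\alpha(y_\alpha+r_\alpha\,\cdot)$ satisfies $|\tilde V_\alpha|\to dw$ in $L^p$, where $d=\|w\|_p^{-1}$. Necessarily $y_\alpha\to0$ and $r_\alpha\to0$. Let $V$ be a weak and almost everywhere limit of $\tilde V_\alpha$. Then $|V|=dw$, and
\[
\sigma\ge\int|\nabla V|^2dx=\sigma+\int|V|^2\big|\nabla(V/|V|)\big|^2dx .
\]
So $V=dt_0w$ for a constant unit vector $t_0$, and $\tilde V_\alpha\to V$ strongly in $\mathcal D^{1,2}_k$. Hence $\int F(V)dx=1$, which means $t_0\in X_F$.

The $1$-jet of $\Phi^*g_\alpha$ at $y_\alpha$ tends to that of $\xi$. So there are polynomial maps $P_\alpha$ of degree at most two, tending to the identity and with $P_\alpha(0)=y_\alpha$, such that $\Psi_\alpha=\Phi\circ P_\alpha$ pulls $g_\alpha$ back to a metric with the $1$-jet of $\xi$ at $0$. The maps $x\mapsto(P_\alpha(r_\alpha x)-y_\alpha)/r_\alpha$ are uniformly bi-Lipschitz on $B_{4\delta/r_\alpha}$ and tend to the identity in $C^1_{loc}$. Therefore
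\[
\hat V_\alpha=r_\alpha^{\frac{n-2}2}(\zeta U_\alpha)(\Psi_\alpha(r_\alpha\,\cdot))\to dt_0w\quad\text{in }\mathcal D^{1,2}_k(\R^n).
\]

Minimize $\|\nabla(\hat V_\alpha-a\,w_s(\cdot-z))\|_2$ over $(a,s,z)$ in a small closed ball about $(dt_0,1,0)$ in $\R^k\times\R\times\R^n$. The minimizers $(a_\alpha,s_\alpha,z_\alpha)$ tend to the center, so they are interior critical points. Set
\[
d_\alpha=|a_\alpha|,\qquad t_\alpha=a_\alpha/d_\alpha,\qquad\mu=s_\alpha r_\alpha,\qquad\Phi_\alpha(x)=\Psi_\alpha(x+r_\alpha z_\alpha).
\]
These data are adapted, since $|r_\alpha z_\alpha|=o(\mu)$. The map $d_\alpha^{-1}\Pi_\alpha U_\alpha-t_\alpha w$ tends to $0$ in $\mathcal D^{1,2}_k$, and by criticality it is orthogonal to $\mathcal Z(t_\alpha)$. It differs from $\Pi_\alpha W_\alpha$ by $t_\alpha(w-\Pi_\alpha b)$. This difference tends to $0$ in $\mathcal D^{1,2}_k$, is bounded by $w$, and vanishes on $B_{\delta/(2\mu)}$. That gives \eqref{orth} and $\|\zeta W_\alpha\|\to0$. Finally $\|(1-\zeta)W_\alpha\|\to0$, because the same holds for $U_\alpha$ and $b$. \bl

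Define the quadratic form
\[
\mathcal H_\alpha(Y)=\int_M|\nabla Y|^2dv_\alpha-\kappa_\alpha\int_Mb^{p-2}\big(|Y|^2+(p-2)(t_\alpha\cdot Y)^2\big)dv_\alpha .
\]

\begin{lema}\label{L2}
Suppose that $\tau_\alpha\ge c\ell$ and $Y_\alpha=W_\alpha/\tau_\alpha\wto Y$ in $H^{1,2}_k(M)$. Then, along a subsequence,
\[
\mathcal H_\alpha(Y_\alpha)\ge\int_M|\nabla Y|^2dv_g+\vartheta\int_M|\nabla(Y_\alpha-Y)|^2dv_g+o(1).
\]
\end{lema}

\n{\bf Proof of Lemma \ref{L2}.} We may assume that $\int_M|\nabla(Y_\alpha-Y)|^2dv_g\to K$ and that $\Pi_\alpha Y_\alpha\wto\tilde Y$ in $\mathcal D^{1,2}_k$. Since $\mu^n=o(\tau_\alpha)$, \eqref{orth} gives $\tilde Y\perp\mathcal Z(t_0)$. For the fixed map $Y$ we have $\Pi_\alpha Y\to0$ in $L^p_{loc}$, so $\Pi_\alpha(Y_\alpha-Y)\wto\tilde Y$. Lower semicontinuity on each ball gives $\int|\nabla\tilde Y|^2dx\le K$.

The first term of $\mathcal H_\alpha(Y_\alpha)$ tends to $\int_M|\nabla Y|^2dv_g+K$. The subtracted term tends to the left side of \eqref{gap} evaluated at $\tilde Y$ and $t_0$. To see this, use Rellich's theorem on $\Phi_\alpha(B_{R\mu})$ after rescaling; by H\"older's inequality the rest contributes at most $C(\int_{|x|>R}w^pdx)^{2/n}$. By \eqref{gap}, that limit is at most $(1-\vartheta)K$. \bl

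\n{\bf Proof of Proposition \ref{P4}.} {\it Step 1: expansion.} Since $F_\alpha(t)\le|t|^p$, \eqref{seq} and homogeneity give
\[
D_\alpha(t_\alpha b+W_\alpha)+\lambda_\alpha\int_MG_\alpha(x,t_\alpha b+W_\alpha)\,dv_\alpha\le0 .
\]
For $\varepsilon>0$, $|t|=1$, $b\ge0$ and $W\in\R^k$,
\[
|tb+W|^p\le b^p+pb^{p-1}t\cdot W+\frac p2b^{p-2}\big(|W|^2+(p-2)(t\cdot W)^2\big)+\varepsilon b^{p-2}|W|^2+C_\varepsilon|W|^p .
\]
This is Taylor's formula when $|W|/b$ is small, and otherwise every term is $O(|W|^p)$. As $\|W_\alpha\|\to0$ and $\varepsilon$ is arbitrary, the last two terms contribute $o(\|W_\alpha\|^2)$ after integration. By concavity, $\sigma s^{2/p}\le\sigma I_\alpha^{2/p}+\frac2p\kappa_\alpha(s-I_\alpha)$ for $s\ge0$. Combining these facts,
\begin{equation}\label{main}
D_\alpha(b)+2L_\alpha(t_\alpha\cdot W_\alpha)+\mathcal H_\alpha(W_\alpha)+\lambda_\alpha\int_MG_\alpha(x,t_\alpha b+W_\alpha)\,dv_\alpha\le o(\|W_\alpha\|^2).
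\end{equation}

{\it Step 2: $\|W_\alpha\|=O(\ell)$.} Proposition \ref{P1} gives $\|L_\alpha\|=O(\ell)$ and $D_\alpha(b)\ge-C\ell^2$; for $n\ge4$ the latter uses $S_{g_\alpha}\le C$. Suppose that $\tau_\alpha=\|W_\alpha\|$ satisfies $\tau_\alpha/\ell\to\infty$ along a subsequence, and let $Y_\alpha=W_\alpha/\tau_\alpha\wto Y$. Then $(t_\alpha b+W_\alpha)/\tau_\alpha\to Y$ in $L^2_k$. Dividing \eqref{main} by $\tau_\alpha^2$ and using Lemma \ref{L2}, we get
\[
E_\lambda(Y)+\vartheta\limsup\int_M|\nabla(Y_\alpha-Y)|^2dv_g\le0 .
\]
So $Y_\alpha\to0$ strongly, which contradicts $\|Y_\alpha\|=1$.

{\it Step 3: the case $n=3$.} By Step 2 we may assume that $Y_\alpha=\mu^{-1/2}W_\alpha\wto Y$. Then $\mu^{-1/2}(t_\alpha b+W_\alpha)\to t_0\psi+Y$ in $L^2_k$. Divide \eqref{main} by $\mu$. Proposition \ref{P1}(b) and Lemma \ref{L2} give $J_\lambda(Y)\le0$.

{\it Step 4: the case $n\ge4$.} Let $Y_\alpha=W_\alpha/\ell\wto Y$. Divide \eqref{main} by $\ell^2$. Proposition \ref{P1}(a) and Lemma \ref{L2} give
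\begin{equation}\label{last}
\lambda_\alpha\int_MG_\alpha(x,t_\alpha b/\ell+Y_\alpha)\,dv_\alpha\le c_n\int_MS_{g_\alpha}d\pi_\alpha+o(1).
\end{equation}
By uniform continuity and homogeneity, $G(x,a+y)\ge G(x,a)-\varepsilon|a|^2-C_\varepsilon|y|^2$ for all $a,y\in\R^k$. Also $G_\alpha\ge(1-o(1))G$. Restrict the integral on the left of \eqref{last} to the geodesic ball $B_g(x_0,s)$. By \eqref{pi} and the $L^2$ convergence of $Y_\alpha$, its lower limit is at least
\[
G(x_0,t_0)-\varepsilon-C_\varepsilon\int_{B_g(x_0,s)}|Y|^2dv_g .
\]
Letting $s\to0$ and then $\varepsilon\to0$, we obtain $\lambda G(x_0,t_0)\le c_n\limsup\int_MS_{g_\alpha}d\pi_\alpha$.

Choose closed balls centered at $x_0$, with radii tending to $0$ and $\pi_\alpha$-measure tending to $1$. Let $x_\alpha$ maximize $S_{g_\alpha}$ on these balls. Since $S_{g_\alpha}\le C$, we have $\limsup\int_MS_{g_\alpha}d\pi_\alpha\le\limsup S_{g_\alpha}(x_\alpha)$. The last claim in (a) follows from $c_nS_{g_\alpha}(x_\alpha)\le\theta(g_\alpha)G(x_\alpha,t_0)$. \bl

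\section{Continuity of the second best constant}

\n{\bf Proof of Theorem \ref{T1}.} For each fixed $U\ne0$, the quotient $\mathcal Q(U)$ is continuous in the data. Hence $\liminf\Lambda_\alpha\ge\Lambda$.

Suppose that the upper bound fails. Then there is a real number $\lambda$ with $\Lambda<\lambda<\limsup\Lambda_\alpha$, and with $\lambda>\limsup\theta(g_\alpha)$ if $n\ge4$. In the latter case $S_{g_\alpha}\le C$. Along a subsequence $\lambda<\Lambda_\alpha$, so there are maps $U_\alpha$ satisfying \eqref{seq} with $\lambda_\alpha=\lambda$. Since $\lambda>\Lambda$, Proposition \ref{P3} shows that $U_\alpha\wto0$.

If $n\ge4$, this contradicts Proposition \ref{P4}(a). If $n=3$, Proposition \ref{P4}(b) gives $(x_0,t_0)\in M\times X_F$ and $W$ with $J_\Lambda(W)<J_\lambda(W)\le0$. By \eqref{mass}, $\mathfrak m(x_0,t_0)>0$, contrary to Proposition \ref{P2}.

Finally let $n\ge4$ and $F_\alpha=F$. Proposition \ref{P2} gives $\B^\alpha\ge\max\{\T(F,G_\alpha,g_\alpha),0\}$. As $G_\alpha/G\to1$ uniformly, the right side is $(1+o(1))\max\{\T(F,G,g_\alpha),0\}$. Together with $\liminf\B^\alpha\ge\B$, this proves the equality. \bl

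\n{\bf Proof of Corollary \ref{C1}.} For $n=3$, $C^2$ convergence is admissible. For $n\ge4$, each of the hypotheses implies $\limsup\T(F,G,g_\alpha)\le\max\{\T(F,G,g),0\}\le\B$. \bl

\section{The duality in all dimensions}

\n{\bf Proof of Theorem \ref{T2}.} A maximizing sequence satisfies \eqref{seq} for the constant data $(F,G,g)$, with $\lambda_\alpha=\sigma\mathcal Q(U_\alpha)\to\Lambda$. Pass to a weakly convergent subsequence.

If its limit is zero, Proposition \ref{P4} gives $\Lambda\le\theta(g)$ when $n\ge4$, and $\mathfrak m(x_0,t_0)\ge0$ for some $(x_0,t_0)\in M\times X_F$ when $n=3$. By Proposition \ref{P2}, (II) holds. So if (II) fails, the limit is nonzero. Proposition \ref{P3} then shows that the convergence is strong and the limit is extremal.

Conversely, if (II) holds, Proposition \ref{P2} gives a maximizing sequence tending to $0$ in $L^2_k$. Being normalized, it has no strongly convergent subsequence. \bl

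\section{Compactness of extremal maps}

\n{\bf Proof of Theorem \ref{T3}.} Theorem \ref{T1} gives $\Lambda_\alpha\to\Lambda$. By the hypotheses and Proposition \ref{P4},
\begin{equation}\label{nov}
\text{no subsequence satisfying \eqref{seq} with }\lambda=\Lambda\text{ tends weakly to }0 .
\end{equation}

Suppose that $\mathcal E(F_\alpha,G_\alpha,g_\alpha)=\emptyset$ for infinitely many $\alpha$. For each such $\alpha$, Proposition \ref{P3} shows that the maximizing sequences of $(F_\alpha,G_\alpha,g_\alpha)$ tend to $0$ in $L^2_k$. So we can choose a normalized $U_\alpha$ with $\|U_\alpha\|_2\le1/\alpha$ and $E_{\alpha,\Lambda_\alpha-1/\alpha}(U_\alpha)\le\sigma$. This contradicts \eqref{nov}.

Now let $U_\alpha\in\mathcal E(F_\alpha,G_\alpha,g_\alpha)$. Then \eqref{seq} holds with $\lambda_\alpha=\Lambda_\alpha$. By \eqref{nov} and Proposition \ref{P3}, a subsequence converges in $H^{1,2}_k(M)$ to an element of $\mathcal E(F,G,g)$. By Proposition \ref{PA}, this subsequence is bounded in $C^{0,\gamma}_k(M)$ for every $\gamma<1$. It therefore converges in all these spaces. \bl

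\section{Counter-examples}

In the two examples $M=\R^n/(10\mathbb Z)^n$, the potentials $F$ and $G$ are arbitrary and fixed, and $b=\chi w_\mu$ with $\delta=1$. We let $\mu\to0$ and put $a=\log(1/\mu)$. We write $D_g$ for the functional $D$ of a metric $g$; note that $D_\xi(b)=O(\mu^{n-2})$. Testing \eqref{B} with $t_0u$, where $t_0\in X_F$ and $u\ge0$, shows that $\B(F,G,g_\mu)\to\infty$ as soon as $-D_{g_\mu}(u)/\int u^2dv_{g_\mu}\to\infty$ for some $u=u_\mu$.

\medskip
\n{\bf Example 1.} {\it For $n=3$ there are metrics $g_\mu\to\xi$ in $C^1$ with $\B(F,G,g_\mu)\to\infty$.}

Let $\rho=(\mu^2+|x|^2)^{1/2}$, $\phi=1-a^{-1/2}\chi\rho$ and $g_\mu=\phi^4\xi$. Then $\phi\to1$ in $C^1$. We have $\Delta\phi\le-2a^{-1/2}/\rho$ on $B_1$, and $|\Delta\phi|\le C$ elsewhere. For $u=b/\phi$,
\[
D_{g_\mu}(u)=D_\xi(b)+\int\frac{\Delta\phi}\phi\,b^2dx\le C\mu-ca^{-1/2}\mu\int_{B_1}\rho^{-3}dx\le C\mu-ca^{1/2}\mu .
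\]
Since $\int u^2dv_{g_\mu}\le C\mu$, the claim follows. \bl

\n{\bf Example 2.} {\it For $n\ge4$ there are metrics $g_\mu\to\xi$ in $C^{0,\gamma}$ for every $\gamma<1$, with $S_{g_\mu}\to0$ uniformly and $\B(F,G,g_\mu)\to\infty$.}

Choose $f_0\in C_0^\infty(-1,1)$ oscillating so fast that
\[
K:=2c_n\int_{\R^n}f_0'(x_1)^2w^2dx-4\int_{\R^n}f_0(x_1)^2(\partial_2w)^2dx>0 .
\]
The integrals converge because $n\ge4$. Let $f(x_1)=a\mu f_0(x_1/\mu)$, extended periodically, and
\[
\hat g=dx_1^2+e^{2f}dx_2^2+e^{-2f}dx_3^2+dx_4^2+\dots+dx_n^2 .
\]
Then $dv_{\hat g}=dx$, $S_{\hat g}=-2f'^2$, and $\hat g\to\xi$ in $C^{0,\gamma}$ for every $\gamma<1$. By the symmetry of $b$ in $x_2$ and $x_3$, and by scaling,
\begin{align*}
D_{\hat g}(b)+c_n\int S_{\hat g}b^2dx&=D_\xi(b)+\int(e^{2f}+e^{-2f}-2)(\partial_2b)^2dx-2c_n\int f'^2b^2dx\\
&=-(K+o(1))\,a^2\mu^2 .
\end{align*}

We now remove the scalar curvature by a conformal change. Let $q=O(a^2\mu)$ be the mean value of $f'^2$. Let $\phi(x_1)$ be the periodic solution of $\phi''=2c_n(q-f'^2)$ with $\phi(0)=1$. Then $\|\phi-1\|_{C^1}=O(a^2\mu)$. The metric $g_\mu=\phi^{p-2}\hat g$ satisfies
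\[
c_nS_{g_\mu}\phi^{p-1}=-\phi''+c_nS_{\hat g}\phi=2c_n\big(f'^2(1-\phi)-q\big)=O(a^4\mu).
\]
For $u=b/\phi$, conformal covariance gives
\[
D_{g_\mu}(u)+c_n\int S_{g_\mu}u^2dv_{g_\mu}=-(K+o(1))\,a^2\mu^2 .
\]
Since $\int u^2dv_{g_\mu}\le Ca\mu^2$, we get $-D_{g_\mu}(u)/\int u^2dv_{g_\mu}\ge ca-o(1)\to\infty$. \bl

The last construction uses the point of view of critical functions from \cite{HV2}, together with the classical localization argument for conformally flat manifolds \cite{HV0}.

\medskip
\n{\bf Proof of Theorem \ref{T4}.} We take potentials of the form $\beta(x)|t|^2$. Since $|\nabla|U||\le|\nabla U|$, the best constant is then the scalar one, and $tu$ is extremal whenever $u$ is extremal and $|t|=1$. So we may assume $k=1$.

Choose a small closed ball $B\subset M$, a point $x_1\notin B$, and smooth functions $\varphi_0,\dots,\varphi_N\ge0$ with $\sum\varphi_i^2=1$. We require that each $\varphi_i$ be supported in a conformally flat chart, that $\varphi_0=1$ on $B$, and that $\varphi_1=1$ near $x_1$. Let $g_\alpha\to g$ in $C^\infty$, where $g_\alpha=g$ outside $B$, $S_{g_\alpha}\ge c>0$, and the Weyl tensor of $g_\alpha$ is nonzero at the center of $B$. Put $g_\infty=g$. For $\alpha\le\infty$ and $s\ge0$ define
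\[
\beta_{\alpha,s}=c_nS_{g_\alpha}+\sum_i|\nabla_g\varphi_i|^2+d_g(\cdot,B\cup\{x_1\})+s\varphi_0,
\]
\[
N_{\alpha,s}(u)=\int_M\big(|\nabla u|^2+\beta_{\alpha,s}u^2\big)dv_\alpha,\qquad\mathcal Y_\alpha(u)=\int_M\big(|\nabla u|^2+c_nS_{g_\alpha}u^2\big)dv_\alpha .
\]
Call $(\alpha,s)$ {\it valid} if $N_{\alpha,s}(u)\ge\sigma\|u\|_p^2$ for all $u$. This means that $\Lambda\le1$ for the potential $\beta_{\alpha,s}t^2$ and the metric $g_\alpha$.

The gradients of the $\varphi_i$ vanish on $B$, so
\begin{equation}\label{ims}
N_{\alpha,s}(u)\ge\sum_i\mathcal Y_\alpha(\varphi_iu).
\end{equation}
We always have $\mathcal Y_\alpha(v)\ge c\|v\|_p^2$. If $i\ne0$ or $\alpha=\infty$, then $\mathcal Y_\alpha(\varphi_iu)>\sigma\|\varphi_iu\|_p^2$ unless $\varphi_iu=0$. This follows from conformal covariance, because Euclidean extremal functions do not have compact support. Since $\sum\|\varphi_iu\|_p^2\ge\|u\|_p^2$, we conclude that
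\begin{equation}\label{strict}
N_{\infty,s}(u)>\sigma\|u\|_p^2\qquad\text{for all }u\ne0,\ s\ge0 .
\end{equation}

{\it Claim.} Let $\alpha_j\to\alpha\le\infty$ and $s_j\to s\in(0,\infty)$. If $\|u_j\|_p=1$ and $N_{\alpha_j,s_j}(u_j)\le\sigma$, then no subsequence of $(u_j)$ tends weakly to $0$.

Suppose otherwise. By Proposition \ref{P4}(a), a further subsequence concentrates at a point where $\beta_{\alpha,s}\le c_nS_{g_\alpha}$. The only such point is $x_1$. So $\varphi_1u_j\ne0$ for large $j$, and $u_j\to0$ in $L^p(\operatorname{supp}\varphi_i)$ for $i\ne1$. By H\"older's inequality,
\[
1=\sum_i\int_M|u_j|^{p-2}(\varphi_iu_j)^2dv_{\alpha_j}\le\|\varphi_1u_j\|_p^2+o(1)\sum_{i\ne1}\|\varphi_iu_j\|_p^2 .
\]
Together with \eqref{ims}, this gives $N_{\alpha_j,s_j}(u_j)>\sigma$ for large $j$. This contradiction proves the claim.

Fix $s>0$. Then $(\alpha,s)$ is valid for large $\alpha$. If not, the claim and Proposition \ref{P3} would give a function $u$ with $\|u\|_p=1$ and $N_{\infty,s}(u)=\sigma$, contrary to \eqref{strict}.

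On the other hand, $(\alpha,0)$ is not valid for $\alpha<\infty$. Indeed $\beta_{\alpha,0}=c_nS_{g_\alpha}$ on $B$. By Aubin \cite{Au2}, when $n\ge6$ every neighborhood of a point with nonzero Weyl tensor supports a function $v$ with $\mathcal Y_\alpha(v)<\sigma\|v\|_p^2$.

Validity is a closed condition in $s$ and is preserved when $s$ increases. So for large $\alpha$ there is a least $s_\alpha$ with $(\alpha,s_\alpha)$ valid. We have shown that $s_\alpha>0$ and $s_\alpha\to0$. Put $G_\alpha=\beta_{\alpha,s_\alpha}t^2$ and $G=\beta_{\infty,0}t^2$.

For fixed $\alpha$, let $s\uparrow s_\alpha$ and choose normalized functions with $N_{\alpha,s}<\sigma$. The claim and Proposition \ref{P3} give $\Lambda_\alpha=1$ and an extremal function $u_\alpha\in\mathcal E(F,G_\alpha,g_\alpha)$. Since $\beta_{\alpha,s_\alpha}\ge c_nS_{g_\alpha}$, with equality at $x_1$, we have
\[
\T(F,G_\alpha,g_\alpha)=A_0(n)=\B(F,G_\alpha,g_\alpha).
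\]
By Proposition \ref{P3} and \eqref{strict}, $(u_\alpha)$ has no nonzero weak limit point. Thus $u_\alpha\wto0$ while $\|u_\alpha\|_p=1$, and no subsequence converges in $L^p$. \bl

\appendix
\section{Appendix}

\subsection{Concentration lemmas}

We use the following known results.

\begin{itemize}
\item[(A1)] (Lions \cite{Li}.) Let $u_\alpha\wto0$ in $H^{1,2}(M)$, $|u_\alpha|^pdv_g\wto\nu$ and $|\nabla u_\alpha|^2dv_g\wto\nu'$. Then $\nu=\sum_j\nu_j\delta_{x_j}$ for at most countably many points $x_j$, and $\nu'\ge\sigma\sum_j\nu_j^{2/p}\delta_{x_j}$.
\item[(A2)] (Lions \cite{Li}, with \cite{Au1,Ta}.) Let $v_\alpha\in\mathcal D^{1,2}(\R^n)$ be nonnegative, with $\|v_\alpha\|_p\to1$ and $\|\nabla v_\alpha\|_2^2\to\sigma$. Along a subsequence there are $y_\alpha\in\R^n$ and $r_\alpha>0$ such that $r_\alpha^{(n-2)/2}v_\alpha(y_\alpha+r_\alpha\,\cdot)\to w/\|w\|_p$ in $\mathcal D^{1,2}(\R^n)$.
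\item[(A3)] (Brezis and Lieb \cite{BL}; in this form, \cite[Proposition A.1]{BM}.) Let $F\in\mathcal F_k$. If $(U_\alpha)$ is bounded in $L^p_k(M)$ and $U_\alpha\to U$ almost everywhere, then $\int_M(F(U_\alpha)-F(U_\alpha-U))dv_g\to\int_MF(U)dv_g$.
\end{itemize}

\subsection{Regularity of extremal maps}

The proof below combines the variation of the modulus used in \cite[Proposition 2.5]{BM}, the iteration of Brezis and Kato \cite{BK}, and comparison with harmonic maps into $\R^k$, as in the work of Giaquinta and Giusti \cite{GG} on non-differentiable functionals.

\begin{propo}\label{PA}
Let $(F_\alpha,G_\alpha,g_\alpha)\to(F,G,g)$ admissibly, with $(\Lambda_\alpha)$ bounded. If $U_\alpha\in\mathcal E(F_\alpha,G_\alpha,g_\alpha)$ converges in $L^p_k(M)$, then $(U_\alpha)$ is bounded in $C^{0,\gamma}_k(M)$ for every $\gamma<1$.
\end{propo}

\n{\bf Proof of Proposition \ref{PA}.} Write $U=U_\alpha$ and $u=|U|$. The functional
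\[
\mathcal I(V)=E_{\alpha,\Lambda_\alpha}(V)-\sigma\Big(\int_MF_\alpha(V)dv_\alpha\Big)^{2/p}
\]
is nonnegative and vanishes at $U$.

{\it Step 1: a uniform bound.} For $q\ge0$ and $N\ge1$ let $\varphi=\min(u,N)^{2q}$ and $v=u\min(u,N)^q$. The map $\varphi U$ is a Lipschitz function of $U$, so it lies in $H^{1,2}_k$. By homogeneity, $s\mapsto\mathcal I((1+s\varphi)U)$ is differentiable at its minimum $s=0$. Hence
\[
\int_M\langle\nabla U,\nabla(\varphi U)\rangle dv_\alpha+\Lambda_\alpha\int_M\varphi\,G_\alpha(x,U)dv_\alpha=\sigma\int_M\varphi F_\alpha(U)dv_\alpha .
\]
Now $\langle\nabla U,\nabla(\varphi U)\rangle\ge\varphi|\nabla u|^2\ge(1+q)^{-2}|\nabla v|^2$. The Sobolev inequality therefore gives
\begin{equation}\label{moser}
\|v\|_p^2\le C(1+q)^2\int_M(1+u^{p-2})v^2dv_\alpha .
\end{equation}
Since $(U_\alpha)$ converges in $L^p_k$, the $L^{n/2}$ norm of $u^{p-2}$ on $\{u>R\}$ tends to $0$ as $R\to\infty$, uniformly in $\alpha$. For fixed $q$ we absorb that part of the integral and let $N\to\infty$. This gives $\|u\|_{(1+q)p}\le C_q\|u\|_{2(1+q)}$. After finitely many steps, $u^{p-2}$ is bounded in $L^n$.

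Put $p_1=2n/(n-1)<p$. Then \eqref{moser} and H\"older's inequality give
\[
\|u\|_{(1+q)p}\le\big(C(1+q)\big)^{1/(1+q)}\|u\|_{(1+q)p_1}.
\]
Iterating with $1+q=(p/p_1)^j$, $j\geq0$, we obtain $\|u\|_\infty\le C$.

{\it Step 2: the H\"older bound.} Fix a finite atlas, and let $B_r$ be any small coordinate ball. Let $H$ be the $g_\alpha$-harmonic map $B_r\to\R^k$ with the boundary values of $U$. By the maximum principle $|H|\le C$. Let $V=H$ on $B_r$ and $V=U$ elsewhere. The integrals of $F_\alpha$ and $G_\alpha$ change by $O(r^n)$ when $U$ is replaced by $V$. So $\mathcal I(V)\ge\mathcal I(U)$ gives
\[
\int_{B_r}|\nabla(U-H)|^2dv_\alpha=\int_{B_r}\big(|\nabla U|^2-|\nabla H|^2\big)dv_\alpha\le Cr^n .
\]
The metrics are bounded in $C^1$, so the interior gradient estimate for $H$ is uniform in $\alpha$. For concentric balls with $s\le r$ it follows that
\[
\int_{B_s}|\nabla U|^2dv_\alpha\le C\Big(\frac sr\Big)^n\int_{B_r}|\nabla U|^2dv_\alpha+Cr^n .
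\]
The standard iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} turns this into $\int_{B_s}|\nabla U|^2dv_\alpha\le C_\gamma s^{n-2+2\gamma}$ for every $\gamma<1$. Morrey's Dirichlet growth theorem completes the proof. \bl

\end{document}
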